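# Quantile regression with ReLU networks: a short proof of the minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madrid Padilla, Tansey and Chen proved that quantile regression over sparse ReLU networks attains the minimax rate, up to logarithms, for compositions of Hölder functions and for Besov functions, with no moment assumption on the noise. We give one elementary proof of both results, including the network approximation and entropy bounds that the original proof imports. The probabilistic part is Markov's inequality and a union bound. The Hölder case uses no outside result. The Besov case uses only Whitney's classical inequality for polynomial approximation.

## 1. Statement

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)\in[0,1]^d\times\mathbb R$. Fix $\tau\in(0,1)$. Let $f^*(x)$ be the $\tau$-quantile of $Y$ given $X=x$, and suppose $|f^*|\le F$. Write
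$$\rho(u)=\max\{\tau u,(\tau-1)u\},\qquad \|f\|^2=\mathbb E f(X)^2,\qquad \|f\|_n^2=\frac1n\sum_i f(X_i)^2 .$$
The noise assumption is that of [1].

**(N)** Given $X$, the variable $Y-f^*(X)$ has a density that is at most $c_+$ everywhere and at least $c_->0$ on a fixed interval $[-\delta,\delta]$.

We also assume one of two smoothness conditions. Each defines an exponent $\alpha$.

**(H)** $f^*=g_q\circ\dots\circ g_0$, where $g_i:[a_i,b_i]^{d_i}\to[a_{i+1},b_{i+1}]^{d_{i+1}}$ and $|a_i|,|b_i|\le K$. Each coordinate of $g_i$ depends on $t_i$ variables and has $\beta_i$-Hölder norm at most $K$. Put
$$\beta_i^*=\beta_i\prod_{l>i}\min(\beta_l,1),\qquad \alpha=\min_i\beta_i^*/t_i .$$

**(B)** $X$ has a bounded density. For some integer $r\geq 1$, the $r$-th $L^p$ modulus of smoothness satisfies $\omega_r(f^*,u)_p\le Ku^s$ for $0<u\le1$. Here $0<p\le\infty$ and $s>d\max(1/p-1/2,0)$. Put $\alpha=s/d$.

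Every function in a Besov space $B^s_{p,q}([0,1]^d)$ satisfies such a modulus bound. So (B) includes the range $s\ge d/p$, $s>0$, assumed in [1].

Let $\sigma(z)=\max(z,0)$. A *network* with $L$ hidden layers is a map $A_L\circ\sigma\circ\dots\circ\sigma\circ A_0$ with affine $A_l$. Its *parameters* are the weights and biases of the $A_l$.

Let $\mathcal F$ be the class of real-valued networks with hidden widths $w_1,\dots,w_L$, with at most $S$ nonzero parameters, all in $[-B,B]$, and with $|f|\le F$. A bias in $A_L$ may be allowed or forbidden. Put $w=\max(d,w_1,\dots,w_L)$. Let $\hat f$ be any minimizer of $\sum_i\rho(Y_i-f(X_i))$ over $\mathcal F$.

Constants, including those in $O(\cdot)$, depend only on the fixed quantities in the assumptions. They never depend on $n$, $N$ or the architecture.

**Theorem.** Assume (N) and either (H) or (B). There are constants $C_0,C$ with the following property. Let $n,N\ge2$ be integers, and suppose
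$$B\ge1,\qquad L\ge C_0,\qquad \min_l w_l\ge C_0N,\qquad S\ge C_0N+2L. \tag{1}$$
Then for every $\xi>0$, with probability at least $1-e^{-\xi}$,
$$\|\hat f-f^*\|^2+\|\hat f-f^*\|_n^2\le C\Big(N^{-2\alpha}+\frac{SL\log(nwB)+\xi}{n}\Big). \tag{2}$$

### The main theorems of [1] follow

Put $\epsilon_n=n^{-2\alpha/(2\alpha+1)}$. Take $\xi=\log n$ and $N=\lfloor cn\epsilon_n\rfloor$ with a small constant $c$. Then $N^{-2\alpha}\asymp\epsilon_n$.

**Hölder compositions ([1], Theorem 2).** Here $\epsilon_n=\max_i n^{-2\beta_i^*/(2\beta_i^*+t_i)}$. The architecture has $B=1$ and
$$\sum_i\log_2(4\max\{t_i,\beta_i\})\log_2n\le L\lesssim n\epsilon_n,\qquad n\epsilon_n\lesssim w_l\lesssim n,\qquad S\asymp n\epsilon_n\log n .$$
So (1) holds for large $n$. With probability at least $1-1/n$, both squared errors are then at most $C\epsilon_nL\log^2n$, which is the bound of [1].

**Besov spaces ([1], Theorem 3).** Here $\epsilon_n=n^{-2s/(2s+d)}$. With $N'\asymp n\epsilon_n$, the architecture has $w_l=W_0N'$, $S=LW_0^2N'+N'$, a polynomially bounded $B$, and
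$$L+1=3+2\Big\lceil\log_2\frac{3^{\max(d,m)}}{\theta\, c_{d,m}}+5\Big\rceil\lceil\log_2\max(d,m)\rceil,\qquad \theta=N'^{-s/d}+\frac1{\log N'} .$$
Here $W_0$, $c_{d,m}$ and $m$ are constants. The hypothesis $d/p\le s<m-1+1/p$ of [1] excludes $d=m=1$, so $L\asymp\log\log n$. Again (1) holds for large $n$, and (2) is at most $C\epsilon_n\log n\,(\log\log n)^2$. This is smaller than the bound $C\epsilon_n\log^2n$ of [1].

We read the condition $B=O(N'^{\,\mathrm{const}})$ in [1] as including $B\ge1$, since some lower bound is needed. We use $\theta$ as printed in [1]. For the deeper architecture $L\asymp\log n$ of [3], the bound (2) gives $\epsilon_n\log^3n$.

## 2. Previous proofs and what is new

The proof in [1] uses local Rademacher concentration, the contraction principle, Dudley's chaining, a critical radius to compare the two norms, and peeling. It imports approximation and entropy bounds from Schmidt-Hieber [2] for (H) and from Suzuki [3] for (B).

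The simplest alternative I know applies Bernstein's inequality on a sup-norm net ([4, Chapter 7]; see [6] for a recent network version), together with the quadratic growth of the quantile risk [5]. This controls the population norm. It leaves the empirical norm and the network approximation theorems still to be proved.

Among later quantile results, Isaev et al. [7] combine an oracle inequality with approximation and entropy bounds for the architecture of [2], in the isotropic Hölder case. Shen et al. [8] treat compositions under a moment assumption. Luo, Wu and Wu [9] treat a smoothed loss on Besov spaces, with a factor $\log^3n$.

The contribution here is the proof, which makes two simplifications.

1. Both error norms and the loss of the comparison network go into **one random variable**, whose exponential moment is at most 1. This removes chaining, localization, peeling and the separate comparison of norms.
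2. **One fixed-depth construction**, with $O(1)$ multiplications, replaces the constructions of both [2] and [3]. It needs no B-splines, bit extraction or median smoothing. The architectural constraints are imposed once, in Lemma 3.

The Theorem is also somewhat stronger than the results of [1]:

- Constant depth with $S\asymp n\epsilon_n$ gives the rate $\epsilon_n\log n$.
- Case (H) needs no design density.
- The Besov range is larger.
- Since only $L\ge C_0$ is required, the later correction to the depth condition of [2] has no effect.

**Credit.** The individual devices have precedents. Exponential-moment proofs of oracle inequalities are classical; see [10]. Sawtooth squaring is due to Yarotsky [11], who also used simplicial hat functions as ReLU networks [12]. Fixed-depth multiplication and grouping by monomials appear in [13, 14]. Keeping the largest terms at each scale is standard nonlinear approximation [15]. Lemma 2 is the usual rounding argument, as in [2].

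I do not claim that fixed-depth approximation rates are new. In particular, Nagler [16] proves sharper Hölder bounds with unit weights by a much longer construction, which also rescales large weights at the end.

## 3. The statistical argument

**Lemma 1.** Suppose $\mathcal F$ has a subset of $M$ functions such that every member of $\mathcal F$ is uniformly within $1/n$ of one of them. Fix $h\in\mathcal F$. With probability at least $1-e^{-\xi}$,
$$\|\hat f-f^*\|^2+\|\hat f-f^*\|_n^2\le C\Big(\|h-f^*\|^2+\frac{1+\log M+\xi}{n}\Big).$$

*Proof.* Put $u_f=f-f^*$ and $Z_f=\rho(Y-f(X))-\rho(Y-f^*(X))$. Since $\rho$ is 1-Lipschitz, $|Z_f|\le|u_f(X)|\le2F$, whatever the tails of $Y$.

The derivative of $v\mapsto\rho(y-v)$ is $1\{y\le v\}-\tau$ almost everywhere. Hence
$$\mathbb E[Z_f\mid X]=\int_0^{u_f(X)}\big(\mathbb P(Y-f^*(X)\le v\mid X)-\tau\big)\,dv. \tag{3}$$
By (N), the integrand has the sign of $v$, and its absolute value lies between $c_-\min(|v|,\delta)$ and $c_+|v|$. So, with $\kappa=\frac{c_-}{6}\min(1,\frac{\delta}{2F})$,
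$$3\kappa\|u_f\|^2\le\mathbb EZ_f\le c_+\|u_f\|^2 .$$

Define
$$V_f=\kappa\,u_f(X)^2+\kappa\|u_f\|^2-(c_++\kappa)\|u_h\|^2+Z_h-Z_f,$$
and let $v_f=(\|u_f\|^2+\|u_h\|^2)^{1/2}$. Then $\mathbb EV_f\le-\kappa v_f^2$. Also
$$|V_f|\le C\big(|u_f(X)|+|u_h(X)|+v_f\big),$$
so $|V_f|\le b$ and $\mathbb EV_f^2\le bv_f^2$ for a constant $b$. Take $\lambda=\min(1,\kappa)/b$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$\mathbb Ee^{\lambda V_f}\le1-\lambda\kappa v_f^2+\lambda^2bv_f^2\le1 .$$

By independence, Markov's inequality and a union bound, with probability at least $1-e^{-\xi}$ all $M$ functions satisfy
$$\sum_iV_f(X_i,Y_i)\le(\log M+\xi)/\lambda .$$
Since $|V_f-V_{f'}|\le(8\kappa F+1)\|f-f'\|_\infty$, the same bound with $8\kappa F+1$ added then holds for every $f\in\mathcal F$.

The empirical loss of $\hat f$ is at most that of $h$, so
$$\frac1n\sum_iV_{\hat f}(X_i,Y_i)\ge\kappa\|u_{\hat f}\|_n^2+\kappa\|u_{\hat f}\|^2-(c_++\kappa)\|u_h\|^2 .$$
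Comparing the two bounds proves the lemma. ∎

**Lemma 2.** For $B\geq 1$, one can take $\log M\le CSL\log(nwB)$.

*Proof.* Let $H=B(w+1)$. By induction, for inputs in $[0,1]^d$ the values in layer $l$ are at most $H^l$ in absolute value. Suppose two parameter vectors differ by at most $\eta$ in each coordinate. The largest discrepancy $e_l$ in layer $l$ satisfies $e_0=0$ and
$$e_{l+1}\le He_l+\eta H^{l+1}.$$
So the outputs differ by at most $(L+1)\eta H^{L+1}$. Choose $\eta$ to make this $1/n$.

Round every parameter down to a multiple of $\eta$. Zeros stay zero, and there are at most $(L+1)H^2$ parameter positions. So there are at most
$$\big((L+1)H^2(2B/\eta+2)\big)^S$$
rounded vectors. Choose one member of $\mathcal F$ for each rounded vector that occurs. ∎

To prove the Theorem, it remains to find $h\in\mathcal F$ with $\|h-f^*\|\le CN^{-\alpha}$.

## 4. Two facts about networks

The *size* of a network is its number of neurons plus its number of nonzero parameters. Call a function **cheap** if it is computed by a network with $O(1)$ layers, size $O(N)$, and parameters bounded by $N^{O(1)}$. Call it **tiny** if moreover the size is $O(1)$. Input and output dimensions are always $O(1)$.

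The identity $z=\sigma(z)-\sigma(-z)$ passes a value through a hidden layer. It lets us feed one network into another, or lengthen a network by one layer, while increasing the total size by at most a constant factor. Networks of equal depth can be run side by side. This gives three rules.

- Tuples and compositions of $O(1)$ cheap functions are cheap, and likewise for tiny functions.
- A linear combination, with coefficients bounded by $N^{O(1)}$, of $O(1)$ cheap functions or of $O(N)$ tiny functions is cheap.
- The function $\max(u,v)=v+\sigma(u-v)$ is tiny. So are $\min(u,v)$ and clipping to a fixed interval.

**Lemma 3.** Let $h$ be cheap with $|h|\le F$. Then $h\in\mathcal F$ whenever (1) holds with $C_0$ large enough.

*Proof.* Take a network with $D=O(1)$ hidden layers and size $O(N)$ whose last hidden layer is $(\sigma(h),\sigma(-h))$. Let its parameters be bounded by $R=N^k$, with $k=O(1)$ an integer.

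Divide all weights by $R$, and the biases of hidden layer $l$ by $R^l$. All parameters now lie in $[-1,1]$. By homogeneity of $\sigma$, the last two neurons have been divided by $N^{kD}$.

A neuron can be multiplied by $N$ using two layers and $2N$ unit weights: copy it $N$ times and add the copies. Do this $kD$ times to each of the two neurons. So far the depth is $O(1)$ and the size is $O(N)$.

Carry the two neurons to layer $L$ and output their difference. This takes at most $2L$ more unit weights and no output bias. Finally, add unconnected neurons to reach the prescribed widths. ∎

**Lemma 4.** Let $\varphi_j$ be $O(N)$ tiny functions. Let $P_j$ be polynomials of degree $O(1)$ with coefficients bounded by $N^{O(1)}$. For every fixed $k$ and every fixed cube, some cheap function is uniformly within $O(N^{-k})$ of $\sum_j\varphi_jP_j$ on that cube.

*Proof.* Let $\psi(z)=z(1-z)$ on $[0,1]$. Let $I$ and $T$ be the continuous functions that are linear between the points $j/N$, with
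$$I(j/N)=\psi(j/N),\qquad T(j/N)=j\bmod2 .$$
Both are cheap, being linear combinations of the functions $\sigma(z-j/N)$ with coefficients $O(N)$. On $[j/N,(j+1)/N]$,
$$\psi(z)-I(z)=\Big(z-\frac jN\Big)\Big(\frac{j+1}N-z\Big)=N^{-2}\psi(T(z)).$$
Iterating $\ell$ times, for any fixed $\ell$, shows that $\psi$ is within $N^{-2\ell}$ of the cheap function $\sum_{i=0}^{\ell-1}N^{-2i}\,I\circ T^{\circ i}$.

For $|u|,|v|\le R$,
$$uv=4R^2\Big[\psi\Big(\frac12+\frac{u-v}{4R}\Big)-\psi\Big(\frac12+\frac{u+v}{4R}\Big)\Big].$$
A cheap function $c(x)$ is bounded by $N^{O(1)}$ on the cube. Taking $R=N^{O(1)}$ and $\ell$ large, we find a cheap function within $N^{-k}$ of $x_ic(x)$. Repeating $O(1)$ times, we find one within $O(N^{-k})$ of $x^\nu c(x)$, for any monomial $x^\nu$ of degree $O(1)$.

Finally, write $P_j(x)=\sum_\nu c_{j\nu}x^\nu$. Then
$$\sum_j\varphi_j(x)P_j(x)=\sum_\nu x^\nu\Big(\sum_jc_{j\nu}\varphi_j(x)\Big).$$
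There are $O(1)$ monomials, and each inner sum is cheap. ∎

## 5. Approximation

By Lemmas 1–3, the following lemma completes the proof of the Theorem.

**Lemma 5.** Under (H) or (B), there is a cheap $h$ with $|h|\le F$ and $\|h-f^*\|\le CN^{-\alpha}$.

### Proof under (H)

For $z\in\mathbb R^t$, define the tiny function
$$\varphi(z)=\sigma\big(1-\max(0,z_1,\dots,z_t)+\min(0,z_1,\dots,z_t)\big).$$
For $j\in\mathbb Z^t$, the number $\varphi(z-j)$ is the length of the interval
$$\{u\in[0,1):\ \lfloor z_i+u\rfloor=j_i\text{ for all }i\}.$$
These intervals partition $[0,1)$, so $\sum_j\varphi(z-j)=1$. Also $\varphi(z)=0$ unless $|z|_\infty<1$.

Let $g$ have $\beta$-Hölder norm at most $K$ on a cube $D\subset[-K,K]^t$. Put $m=\lceil N^{1/t}\rceil$ and $\varphi_j(x)=\varphi(mx-j)$. Only $O(N)$ of the $\varphi_j$ are nonzero somewhere on $D$. For each of these, pick $y_j\in D$ with $\varphi_j(y_j)>0$. Let $P_j$ be the Taylor polynomial of $g$ at $y_j$ of degree $\lceil\beta\rceil-1$. Its coefficients are $O(1)$.

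If $\varphi_j(x)>0$, then $|x-y_j|_\infty<2/m$. So Taylor's theorem gives, on $D$,
$$\Big|g-\sum_j\varphi_jP_j\Big|\le\sum_j\varphi_j\,|g-P_j|\le Cm^{-\beta}.$$
By Lemma 4, $g$ is uniformly within $CN^{-\beta/t}$ of a cheap function.

Apply this to each coordinate of $g_i$, and clip to $[a_{i+1},b_{i+1}]$, which cannot increase the error. We get cheap maps $h_i$ between the same cubes as $g_i$, with $|h_i-g_i|_\infty\le CN^{-\beta_i/t_i}$.

In $g_q\circ\dots\circ g_0$, replace $g_0,g_1,\dots,g_q$ by $h_0,h_1,\dots,h_q$, one at a time and in that order. At step $i$, the outer map $g_q\circ\dots\circ g_{i+1}$ is Hölder with exponent $\prod_{l>i}\min(\beta_l,1)$. So that step changes the composition by at most $CN^{-\beta_i^*/t_i}\le CN^{-\alpha}$. Let $h$ be $h_q\circ\dots\circ h_0$ clipped to $[-F,F]$. ∎

### Proof under (B)

In this proof, $L^p$ norms refer to Lebesgue measure on $[0,1]^d$. We use Whitney's inequality in its dyadic form [17, §§2 and 4]:

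> For $0<p\le\infty$, $f\in L^p([0,1]^d)$ and $j\ge0$, there is a function $f_j$ that is a polynomial of degree less than $r$ in each variable on each dyadic cube of side $2^{-j}$, and satisfies $\|f-f_j\|_{L^p}\le C_{d,r,p}\,\omega_r(f,2^{-j})_p$.

If $p>2$, then (B) also holds with $p=2$, so assume $p\le2$. Put $\gamma=1/p-1/2$, and choose $\eta>0$ with $(d+\eta)\gamma<s$.

Apply Whitney's inequality to $f^*$ and set $f_{-1}=0$. Write
$$f_j-f_{j-1}=\sum_QP_Q1_Q,$$
where $Q$ runs over the dyadic cubes of side $2^{-j}$. This function has $L^p$ norm at most $C2^{-js}$. Let $\mu_Q=\sup_Q|P_Q|$. By scaling and finite dimensionality, $\mu_Q^p|Q|\le C\int_Q|P_Q|^p$. So at level $j$,
$$\Big(\sum_Q\mu_Q^p\Big)^{1/p}\le \Lambda_j:=C2^{j(d/p-s)} .$$

Choose $J$ with $2^{Jd}\asymp N$. Keep all terms of level $j\le J$. At each level $j>J$, keep the $k_j=\lfloor2^{Jd-\eta(j-J)}\rfloor$ terms with the largest $\mu_Q$. Let $g$ be the sum of the kept terms.

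There are $O(N)$ kept terms, all of level at most $J+Jd/\eta=O(\log N)$. For these terms both $2^j$ and $\mu_Q$ are at most $N^{O(1)}$, and hence so are the coefficients of $P_Q$.

A discarded term of level $j$ has $\mu_Q\le \Lambda_j(k_j+1)^{-1/p}$. Writing $\mu_Q^2=\mu_Q^{2-p}\mu_Q^p$, we see that the discarded part of level $j$ has $L^2$ norm at most
$$2^{-jd/2}\Lambda_j(k_j+1)^{-\gamma}\le C\,2^{-Js}\,2^{-(j-J)(s-(d+\eta)\gamma)} .$$
Summing over levels gives $\|f_j-g\|_{L^2}\le CN^{-\alpha}$ for all large $j$. A subsequence of $f_j$ tends to $f^*$ almost everywhere, so Fatou's lemma gives $\|f^*-g\|_{L^2}\le CN^{-\alpha}$.

For a kept cube $Q=\prod_i[l_i,l_i']$, define the tiny function
$$\varphi_Q(x)=\min\Big\{1,\ \sigma\Big(N^{1+2\alpha}\min_i\min(x_i-l_i,\ l_i'-x_i)\Big)\Big\}.$$
It equals $1_Q$ outside a set of measure at most $2dN^{-1-2\alpha}$. So $\sum_{\text{kept}}\varphi_QP_Q=g$ outside a set $E$ of measure $O(N^{-2\alpha})$.

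By Lemma 4, approximate this sum within $O(N^{-\alpha})$ by a cheap function. Clip it to $[-F,F]$ and call the result $h$. Off $E$ we have $|h-f^*|\le|g-f^*|+CN^{-\alpha}$, and on $E$ we have $|h-f^*|\le2F$. Thus $\|h-f^*\|_{L^2}\le CN^{-\alpha}$. Since $X$ has a bounded density, the lemma follows, and with it the Theorem. ∎

## 6. Complement: the fixed-design bound

Theorem 1 of [1] is a separate slow-rate bound. It also needs no chaining. Nothing above depends on this section.

Fix $x_1,\dots,x_n$. Let the $Y_i$ be independent and satisfy (N), with $f^*$ arbitrary. Let $\mathcal F$ now consist of the networks with $|f|\le F$ on an architecture with $W$ unrestricted parameters, $U$ nodes and $L$ layers. As in [1], we use the fact that this class has pseudodimension at most $D=CLW\log U$ [18].

Let $R_n(f)=n^{-1}\sum_iZ_f(x_i,Y_i)$, $R(f)=\mathbb ER_n(f)$ and $\mathrm{err}=\inf_{\mathcal F}R$. By (3),
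$$\Delta_n^2(f):=\frac1n\sum_i\min\{|u_f(x_i)|,u_f(x_i)^2\}\le CR(f).$$
Since $\hat f$ minimizes $R_n$,
$$\mathbb ER(\hat f)\le\mathrm{err}+\mathbb E\sup_{\mathcal F}(R-R_n).$$

By Sauer's lemma, the comparisons $f(x_i)>kF/n$, for $i\le n$ and integers $|k|\le n$, produce at most $M=(2n^2+n+1)^D$ patterns. Functions with the same pattern differ by at most $F/n$ at every $x_i$. Choose one function per pattern. Allowing all width vectors with $U$ nodes would add only $L\log U$ to $\log M$.

Subtract from $(R-R_n)(f)$ the mean-zero variable $(R-R_n)(0)$. What remains is an average of independent centred variables, each with range of length at most $2F$. Hoeffding's maximal inequality therefore bounds the expected supremum by $F\sqrt{2\log M/n}+2F/n$. Hence
$$\mathbb E\Delta_n^2(\hat f)\le CF\sqrt{\frac{LW\log U\,\log n}{n}}+C\,\mathrm{err},$$
which is the first assertion of that theorem.

When $|f^*|\le F$, we have $\|\hat f-f^*\|_n^2\le\max(1,2F)\,\Delta_n^2(\hat f)$, which gives the second assertion. Some bound on $f^*$ is necessary for it, although [1] states none. For $f^*\equiv A\to\infty$, the squared error grows like $A^2$, while $\mathrm{err}\le A+F$.
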